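\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inv}{inv}
\newcommand{\FF}{\mathbb F}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bO}{\mathbf O}
\newcommand{\wt}{\widetilde}

\title[Sylow abelianizations of order $p^2$ and $p^3$]{Characters and Sylow abelianizations of order $p^2$ and $p^3$}
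\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giannelli, Rizo, Schaeffer Fry and Vallejo showed that the height zero characters of the principal $3$-block of a finite group detect whether a Sylow $3$-subgroup $P$ has $[P:P']=9$. We give an explicit criterion for $[P:P']=p^2$ at every prime $p\geq5$, which they had left open. We then prove, for all primes, that the character table determines whether $[P:P']=p^3$.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's Problem 12 asks what the character table of a finite group $G$ reveals about a Sylow $p$-subgroup $P$. For the index $[P:P']$, the smallest interesting value is $p^2$. At the two smallest primes this value is detected by the number $k_0(B_0(G))$ of height zero characters in the principal $p$-block. Navarro, Sambale and Tiep \cite{NST18} proved for $p=2$ that $[P:P']=4$ exactly when $k_0(B_0(G))=4$. Giannelli, Rizo, Schaeffer Fry and Vallejo \cite{GRSV} proved for $p=3$ that $[P:P']=9$ exactly when $k_0(B_0(G))\in\{6,9\}$.

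For larger primes, the inequalities $k_0(B_0(G))\leq p^2$ and $[P:P']\leq p^2$ are no longer equivalent. Navarro and Sambale \cite{NS23} showed that the table still determines whether $[P:P']=p^2$. Their argument treats almost simple groups by identifying them, and the existence of a simple algorithm for $p\geq5$ is recorded as open in \cite{GRSV}. Our first result provides one. Write $L(G)$ for the intersection of the kernels of the height zero characters in $B_0(G)$.

\begin{thmA}
Let $p\geq5$, let $G$ be a finite group, $P\in\Syl_p(G)$ and $\bar G=G/L(G)$. Then $[P:P']=p^2$ if, and only if, one of the following holds.
\begin{enumerate}
\item[(a)] Some $p$-element $x\in\bar G$ satisfies $|\bC_{\bar G}(x)|_p=p^2$.
\item[(b)] The group $\bO^{p'}(\bar G)$ is simple, $k_0(B_0(\bar G))\leq p^2$, and $B_0(\bar G)$ contains a character of positive height.
\end{enumerate}
\end{thmA}

When $\bar G$ is not almost simple, this is due to Navarro and Sambale, so the new content lies in the almost simple case. They asked whether $[P:P']=p^2$ is equivalent to $k_0(B_0(G))\leq p^2$ for almost simple groups. The answer is no, even when $|P|\geq p^2$. For $p=13$, the group $\PSL_9(3)$ has abelian Sylow subgroups of order $13^3$, while $k_0(B_0)=140$ by the formula in \cite{MO83}. Theorem \ref{thm:almostsimple} below is a corrected form of their statement. Alternative (b) cannot be omitted, since (a) fails for $\PSL_p(q)$ whenever $p$ divides $q-1$.

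Our second result reaches the next value of the index, at every prime. For $p=3$ it takes the detection of $[P:P']$ from $9$ to $27$.

\begin{thmB}
Let $p$ be any prime. Let $G_1$ and $G_2$ be finite groups with the same character table, and let $P_i\in\Syl_p(G_i)$. If $[P_1:P_1']\leq p^3$, then $[P_2:P_2']=[P_1:P_1']$. In particular, the character table determines whether $[P:P']=p^3$.
\end{thmB}

The obvious analogue of (a) fails here, even for solvable groups. For odd $p$, the regular wreath product $G=(C_p\rtimes C_{p-1})\wr(C_p\times C_p)$ has $L(G)=1$ and $[P:P']=p^3$, but $p^4$ divides $|\bC_G(x)|$ for every $p$-element $x$. We instead extract from the table information on the stabilizers of the characters of an abelian normal subgroup, and compare how conjugacy classes split in these stabilizers. Both theorems depend on the classification of finite simple groups. We do not settle whether the table determines $[P:P']$ in general.

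Section 2 contains the general tools. In Section 3 we state what we need about almost simple groups and treat the sporadic groups. Alternating groups and groups of Lie type follow in Sections 4 and 5. Theorems A and B are proved in Sections 6 and 7.

\section{General statements on principal blocks and character tables}

For $P\in\Syl_p(G)$, put $\alpha(G)=[P:P']$ and $I(G)=\bN_G(P)/P\bC_G(P)$. The $p'$-group $I(G)$ acts faithfully on $P/P'$. For $N\trianglelefteq G$ we have
\begin{equation}\label{eq:alpha}
\alpha(G)=\alpha(G/N)\,[P\cap N:P'\cap N].
\end{equation}
Call a $p$-element $x\in G$ \emph{narrow} if $|\bC_G(x)|_p=p^2$. Since $|\bC_P(x)|\geq[P:P']$ for $x\in P$, a group with a narrow element has $\alpha(G)=p^2$.

\subsection{Known results}

The character table determines the normal subgroups (as unions of classes), the tables of the quotients, the blocks, and the classes of $p$-elements and of $p$-regular elements. It also determines whether $P$ is cyclic \cite{KS95}.

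\begin{thm}[{\cite[Thms.~3.2, 3.3 and 4.1]{NS23}}]\label{thm:NS}
Let $G$ be a finite group and $P\in\Syl_p(G)$.
\begin{enumerate}
\item If $\alpha(G)=p^2$, $\bO_{p'}(G)=1=\mathrm{core}_G(P')$ and $G$ is not almost simple, then $G$ has a narrow element.
\item If $G$ has a narrow element, then $k_0(B_0(G))\leq p^2$.
\item The character table of $G$ determines the isomorphism types of its minimal normal subgroups.
\end{enumerate}
\end{thm}

We also use the following theorems.
\begin{itemize}
\item Tate's theorem: if $N\trianglelefteq G$ and $P\cap N\leq\Phi(P)$, then $N$ has a normal $p$-complement.
\item The McKay equality \cite{CS}: $|\Irr_{p'}(G)|=k(\bN_G(P)/P')$.
\item The $k(GV)$ theorem \cite{GMRS04}, in the form $k(P/P'\rtimes I(G))\leq[P:P']$.
\item The height zero theorem for principal blocks \cite{KM13,MN21}: $P$ is abelian if, and only if, $k_0(B_0(G))=k(B_0(G))$.
\item The Alperin--Dade theorem and its companion \cite[Lem.~2.1 and Thm.~2.2]{GRSV}: if $P\leq N\trianglelefteq G$ and $M=N\bC_G(P)$, then restriction is a bijection $\Irr(B_0(M))\to\Irr(B_0(N))$, and $B_0(G)$ is the only block of $G$ covering $B_0(M)$.
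\end{itemize}

\subsection{Four lemmas}

The first lemma is a principal block version of \cite[Thm.~6.1]{NS23}.

\begin{lem}\label{lem:L}
$L(G)$ is the largest normal subgroup $N$ of $G$ with $P\cap N\leq P'$. Hence $\bar G=G/L(G)$ satisfies $\alpha(\bar G)=\alpha(G)$ and $\bO_{p'}(\bar G)=1=\mathrm{core}_{\bar G}(\bar P')$.
\end{lem}

\begin{proof}
Suppose that $P\cap N\leq P'$, and let $\chi\in\Irr_0(B_0(G))$. By Tate's theorem $N$ has a normal $p$-complement, and this lies in $\ker\chi$. As $\chi_P$ has a linear constituent, $\chi_N$ contains $1_N$. So $N\leq L(G)$.

Conversely, write $P\bC_G(P)=P\times C$ and let $\lambda$ be a linear character of $P$. By the Third Main Theorem and \cite[Cor.~6.4]{Nav98}, the character $(\lambda\times1_C)^G$ has a constituent in $\Irr_0(B_0(G))$. Thus $P\cap L(G)\leq\ker\lambda$ for all $\lambda$, that is, $P\cap L(G)\leq P'$. The last assertion follows from \eqref{eq:alpha}.
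\end{proof}

\begin{lem}\label{lem:mckay}
Suppose that $S\trianglelefteq A$, that $A/S$ is an abelian $p'$-group, and that $\bC_S(P)\leq P$ for $P\in\Syl_p(S)$. Then
$k_0(B_0(A))=k(P/P'\rtimes I(A))\leq[P:P']$.
\end{lem}

\begin{proof}
Write $\bC_A(P)=\bZ(P)\times C$. Then $C$ embeds in $A/S$ and is central in $\bN_A(P)$. So the blocks of maximal defect of both $\bN_A(P)$ and $A$ are indexed by $\Irr(C)$. In both groups they are permuted transitively by multiplication with the linear characters of $A/S$. Now divide the McKay equality by $|C|$ and apply the $k(GV)$ theorem.
\end{proof}

\begin{lem}\label{lem:fusion}
Let $x\in P\in\Syl_p(G)$ with $x\neq1$ and $|\bC_P(x)|=p^2$. Assume that $x$ is narrow, or that $x\notin N$ for some $N\trianglelefteq G$ with $|G/N|_p=p$. Then $x^G\cap P=x^{\bN_G(P)}$. In particular, $x$ is narrow in both cases.
\end{lem}

\begin{proof}
The hypotheses pass to the $\bN_G(P)$-conjugates of $x$. By Alperin's fusion theorem it suffices to show that $x$ lies in no essential subgroup $D<P$. Suppose that it does. Then $[D:D']\leq|\bC_D(x)|\leq p^2$. Hence $D/D'\cong C_p\times C_p$, and $\bN_G(D)$ induces on it a group containing $\SL_2(p)$. Also $x\notin D'$, because $x$ has $|D'|$ conjugates in $D$.

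In the second case, $D\cap N$ would be an $\bN_G(D)$-invariant maximal subgroup of $D$, which is impossible. In the first case, $x$ is conjugate to some $y\in D$ with $yD'$ central in $\bN_P(D)/D'$. Then $|\bC_P(y)|\geq[\bN_P(D):D']\geq p^3$, a contradiction.
\end{proof}

\begin{lem}\label{lem:stab}
Let $V$ be an abelian normal $p$-subgroup of $G$, and let $\Lambda$ be the group of characters in $\Irr(V)$ that extend to $P\in\Syl_p(G)$.
\begin{enumerate}
\item A $G$-orbit $X\subseteq\Irr(V)$ meets $\Lambda$ if, and only if, it lies under a character of $p'$-degree. In that case $X\cap\Lambda$ is the set $X^P$ of fixed points of $P$, and it is a single $\bN_G(P)$-orbit. The table of $G$ determines these orbits $X$, the Galois action on them, and their permutation characters $\pi_X$.
\item Let $\lambda\in X\cap\Lambda$ and $V\leq M\trianglelefteq G$. Put $Y=G/M$ and $K=G_\lambda M/M$. The table of $G$ determines the character degrees of $K$ and the numbers $k(B_0(K))$ and $l(B_0(K))$. For each class $\mathcal C$ of $Y$, it determines $|\mathcal C\cap K|$ and the number of $K$-classes in $\mathcal C\cap K$.
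\end{enumerate}
\end{lem}

\begin{proof}
(i) A character of $p'$-degree has a linear constituent on $P$. Conversely, $\lambda\in\Lambda$ extends to a linear character $\hat\lambda$ of $G_\lambda$ by \cite[Thm.~6.26]{Isa76}, and $\chi=\hat\lambda^G$ is irreducible of $p'$-degree. Sylow's theorem in $G_\lambda$ shows that $\bN_G(P)$ is transitive on $X^P$.

Two irreducible characters lie over the same orbit exactly when their restrictions to $V$ are proportional. The characters of least degree over $X$ are precisely those of the form $\chi=\hat\lambda^G$. For any of them, $\pi_X$ is the sum of the constituents of $\chi\bar\chi$ that have $V$ in their kernel.

(ii) Fix such a $\chi$, and put $\chi_\beta=(\beta\hat\lambda)^G$ for $\beta\in\Irr(K)$. These characters are irreducible and distinct, of degree $\beta(1)\chi(1)$. They are exactly the constituents of the products $\psi\chi$ with $\psi\in\Irr(Y)$. For every class function $\psi$ of $Y$,
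\[
[\psi\chi_\beta,\chi_\gamma]=[\psi_K\beta,\gamma].
\]
So the table gives the matrix of multiplication by $\psi_K$ in the basis $\Irr(K)$. If $\psi$ is the indicator function of $\mathcal C$, the trace of this matrix is the number of $K$-classes in $\mathcal C$, and its $(1_K,1_K)$-entry is $|\mathcal C\cap K|/|K|$. If $\psi$ is the indicator function of the $p$-regular elements, then $\beta\in\Irr(B_0(K))$ exactly when $[\psi_K\beta,1_K]\neq0$, and $l(B_0(K))$ is the sum of $[\psi_K\beta,\beta]$ over these $\beta$.
\end{proof}

\section{Statements for almost simple groups}

\begin{thm}\label{thm:almostsimple}
Let $p\geq5$ and let $A$ be an almost simple group whose socle $S$ has $p'$-index. Assume that $P\in\Syl_p(A)$ is non-abelian. Then $[P:P']=p^2$ if, and only if, $k_0(B_0(A))\leq p^2$. In that case $P$ has maximal class. If $|P|=p^3$, then $A$ has a narrow element or $(S,p)=(Th,5)$.
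\end{thm}

The equivalence holds whenever $P\cong C_p\wr C_p$. Indeed, all elements of order $p^2$ in $P$ then have centralizer of order $p^2$ in $P$. So they are narrow, and Theorem \ref{thm:NS}(ii) applies.

Now let $S$ be a non-abelian simple group of order divisible by a prime $p$, and let $O\leq\Out(S)$ be a $p$-subgroup. Let $\hat R$ be a Sylow $p$-subgroup of the preimage of $O$ in $\Aut(S)$, and put $R=\hat R\cap S$. Write $\ext(O)$ for the number of linear characters of $R$ that extend to $\hat R$, and $\inv(O)$ for the number that are $\hat R$-invariant. Both depend only on the conjugacy class of $O$. By Tate's theorem
\[
p\leq\ext(O)\leq\inv(O),
\]
and $\ext(O)=\inv(O)$ if $O$ is cyclic. Whether $O$ consists of field automorphisms is always understood up to conjugacy.

\begin{prop}\label{prop:list}
Let $p$ be odd. If $\ext(O)=p$, then one of the following holds.
\begin{enumerate}
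\item $R$ and the Sylow $p$-subgroups of $\Out(S)$ are cyclic.
\item $S=\PSL_2(p^h)$, or $p=3$ and $S={}^2G_2(3^h)$; in both cases $|O|=h$.
\item $S=\PSL_p^\epsilon(q)$ with $p\mid q-\epsilon$, and $O$ does not consist of field automorphisms.
\end{enumerate}
Conversely, $\inv(O)=p$ in {\rm(ii)} and {\rm(iii)}.
\end{prop}

\begin{prop}\label{prop:indexp}
Let $p$ be odd, and let $A_1,A_2$ be almost simple groups with the same character table and socle $S$. If $[A_1:S]_p=p$ and $\alpha(A_1)=p^3$, then $\alpha(A_2)\leq p^3$.
\end{prop}

\begin{prop}\label{prop:three}
Let $S$ be simple and let $R\in\Syl_3(S)$ be non-abelian with $[R:R']=9$. If $\bN_{\Aut(S)}(R)$ is transitive on the nontrivial elements of $R/R'$, then $R\cong3^{1+2}_+$ or $S=J_3$.
\end{prop}

The conclusion of Proposition \ref{prop:three} is clear if $R$ has an abelian maximal subgroup. By transitivity there are then several, so $|R'|=3$, and the exponent must be $3$. Propositions \ref{prop:list} and \ref{prop:indexp} are trivial if $p\nmid|\Out(S)|$, so they concern only groups of Lie type.

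\begin{proof}[Proof of Theorem \ref{thm:almostsimple} and Proposition \ref{prop:three} for sporadic groups]
We use the local subgroups and centralizer orders in \cite{Atlas}. The Tits group has Sylow $3$-subgroup $3^{1+2}_+$ and abelian Sylow subgroups for $p\geq5$. For the sporadic groups and $p\geq5$, the non-abelian Sylow subgroups are as follows.
\begin{itemize}
\item Order $p^3$: $HS$, $McL$, $Ru$, $Co_2$, $Co_3$, $Th$ for $p=5$; $He$, $O'N$, $Fi_{24}'$ for $p=7$; $J_4$ for $p=11$; and $M$ for $p=13$. All except $Th$ have narrow elements.
\item Maximal class and larger order: $Co_1$ for $p=5$, where $P\leq5^{1+2}{:}\GL_2(5)$; and $HN$, $Ly$, $B$ for $p=5$ and $M$ for $p=7$, where $P$ is isomorphic to a Sylow $p$-subgroup of $G_2(p)$ (see \cite{PS18}).
\item $M$ for $p=5$, where $I(M)\cong S_3\times C_4\times C_4$.
\end{itemize}
In all cases $\bC_S(P)\leq P$, so Lemma \ref{lem:mckay} applies. It gives $k_0(B_0(A))\leq[P:P']=p^2$ in the first two cases, and $[P:P']\geq k_0(B_0(M))\geq k(I(M))=48$ in the third.

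For $p=3$, the only sporadic groups with $|R|>27$ and $[R:R']=9$ are among $J_3$ and $Th$. The group $I(Th)$ has order $4$, so it is not transitive.
\end{proof}

\section{Alternating and symmetric groups}

Let $k(x,a)$ be the number of $x$-tuples of partitions of total size $a$. Then $k(x,1)=x$, and $k(x,a)\geq x(x+3)/2$ for $a\geq2$.

Let $p$ be odd, and let $n=\sum a_ip^i$ be the $p$-adic expansion of $n$. A Sylow $p$-subgroup $P$ of $A_n$ is non-abelian exactly when $n\geq p^2$. By \cite{Ols76},
\[
[P:P']=\prod_{i\geq1}p^{ia_i},\qquad k_0(B_0(S_n))=\prod_{i\geq1}k(p^i,a_i).
\]
If $p^2\leq n<p^2+p$, then $P\cong C_p\wr C_p$. For larger $n$ both products are at least $p^3$, and so $k_0(B_0(A_n))\geq p^3/2>p^2$. This proves Theorem \ref{thm:almostsimple} and Proposition \ref{prop:three} for $S=A_n$.

\section{Groups of Lie type}

Let $S$ be simple of Lie type over $\FF_q$. Let $r$ be the rank of the underlying algebraic group, and let $\wt S$ be the group of inner-diagonal automorphisms. In this section $p$ is odd.

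\subsection{Defining characteristic}

Here $[R:R']=q^r$, except that $[R:R']=27$ for $G_2(3)$ and $[R:R']=3^h$ for ${}^2G_2(3^h)$ with $h>1$. So the only candidates in Proposition \ref{prop:three} are $\PSL_3^\epsilon(3)$ and $\PSp_4(3)$, and their Sylow $3$-subgroups have abelian maximal subgroups.

\begin{proof}[Proof of Propositions \ref{prop:list} and \ref{prop:indexp} in defining characteristic]
We may take $\hat R=R\rtimes O$, with $O$ a group of graph-field automorphisms. Then $\ext(O)=\inv(O)$. The group $R$ maps onto a direct sum of fields, one for each simple root of the relative root system. The group $O$ permutes these summands and acts on them by field automorphisms. It has at least two orbits on them unless $S$ has relative rank one. In relative rank one, $R/R'$ is a single field and $\inv(O)$ is the order of its fixed subfield. For $\PSU_3(q)$ this subfield contains $\FF_{p^2}$. Proposition \ref{prop:list} follows.

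Proposition \ref{prop:indexp} is clear if $\Out(S)$ has cyclic Sylow $p$-subgroups. Otherwise $S=D_4(q)$ with $q\geq27$ a power of $3$. Then $\inv(O)\geq q^{4/3}>9$ whenever $|O|=3$, so $\alpha(A_1)>27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almostsimple} in defining characteristic]
As $P$ is non-abelian, $r\geq2$. We have $\bC_A(P)\leq P$ by \cite[Cor.~3.1.4]{GLS}. Hence $k_0(B_0(A))=k(F_A)\leq q^r$, where $F_A=\bN_A(P)/P'$.

If $q^r=p^2$, then $S$ is $\PSL_3^\epsilon(p)$, $\PSp_4(p)$ or $G_2(p)$. Then $P$ has maximal class and the regular unipotent elements are narrow.

Let $q^r>p^2$ and $A_0=A\cap\wt S$. The group $F_{\wt S}$ is a direct product of one-dimensional affine groups, and $k(F_{\wt S})=q^r$. The class numbers of a group and of a subgroup of index $s$ differ by a factor of at most $s$. Therefore
\[
k(F_A)\geq\frac{q^r}{[\wt S:A_0][A:A_0]}\geq\frac{q^r}{|\Out(S)|}.
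\]
The middle term exceeds $p^2$, unless $S$ is $\PSL_4(5)$ or $\PSU_4(7)$ and $A=S.2\not\leq\wt S$. In these cases $A$ acts on the torus $\bN_S(P)/P$ as the graph automorphism. This fixes the split torus of $\PSp_4(p)$, of order $(p-1)^2/2$. So at least $(p-1)^2/2$ linear characters of $F_S$ are $F_A$-invariant, and
\[
k(F_A)\geq\tfrac12\bigl(k(F_S)+\tfrac32(p-1)^2\bigr)\geq\tfrac18p^3+\tfrac34(p-1)^2>p^2.\qedhere
\]
\end{proof}

\subsection{Sylow subgroups in non-defining characteristic}\label{sec:sylow}

Let $p\nmid q$, let $d$ be the order of $q$ modulo $p$, and let $W$ be the relative Weyl group of a Sylow $d$-torus, with the usual modification for Suzuki and Ree groups. We recall the standard description of the Sylow subgroups; see \cite[Thms.~2.5.12 and 4.10.2]{GLS} and \cite[Section~5]{NS23}.

We have $R=R_T\rtimes R_W$, where $R_T\neq1$ is abelian and $R_W$ is isomorphic to a Sylow $p$-subgroup of $W$. Thus $[R:R']\geq p[R_W:R_W']$. If $R$ is non-abelian with $[R:R']=p^2$, then $R_T$ is an abelian maximal subgroup and $R$ has maximal class. This finishes the proof of Proposition \ref{prop:three}.

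A Sylow $p$-subgroup of $\Aut(S)$ is generated by $R$ and the following automorphisms.
\begin{itemize}
\item A field automorphism $\phi$. It centralizes $R_W$ and acts on $R_T$ as a power map with exponent congruent to $1$ modulo $p$. So $\phi$ acts trivially on $R/\Phi(R)$. (For ${}^3D_4(q)$ and $p=3$ the action on $R_T$ is not a power map. The conclusion still holds, since $\phi$ centralizes $R_W$ and $[R:R']=9$.)
\item A diagonal automorphism $\delta$, if $S=\PSL_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$, or $S=E_6^\epsilon(q)$ with $p=3\mid q-\epsilon$. It centralizes $R_T$ and $R/R_T$, and $\langle R_T,\delta,\phi\rangle$ is a normal complement to $R_W$. Hence
\begin{equation}\label{eq:ext}
\ext(O)\geq[R_W:R_W']\quad\text{for every }O.
\end{equation}
\item A triality $\tau$, if $S=D_4(q)$ and $p=3$. It centralizes $R_W\cong C_3$. Here $R/R'=R_W\times U$, where $U=R_T/[R_T,R_W]$ has rank $2$, and $\tau^2+\tau+1=0$ on $U$.
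\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:list} in non-defining characteristic]
If $O$ consists of field automorphisms, then $\ext(O)\geq[R:\Phi(R)]$ and we obtain (i). For $D_4(q)$ and $p=3$, the group $\hat R$ splits over $R$ and has fixed points on both $R_W$ and $U$, so $\ext(O)\geq9$. In the remaining cases \eqref{eq:ext} forces $|R_W|=p$, that is, $S=\PSL_p^\epsilon(q)$. Then $R/R'\cong C_p\times C_p$. On this quotient $\phi$ acts trivially, while $\delta$ does not, because $[\delta,R_W]=R_T$. This gives (iii) and its converse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indexp} in non-defining characteristic]
Let $O_i\in\Syl_p(A_i/S)$, so that $\inv(O_1)=p^2$. We must show that $\inv(O_2)\leq p^2$. We may assume that $\Out(S)$ has non-cyclic Sylow $p$-subgroups. So $q$ is a $p$th power, and $\delta$ or $\tau$ is present.

Let $S=\PSL_n^\epsilon(q)$. If $n=p$, then $[R:R']=p^2$ and we are done. We claim that $\inv(O_1)\geq p^3$ for $n>p$. This follows from \eqref{eq:ext} unless $n\in\{2p,p^2\}$. If $n=2p$, take the quotient of the determinants of the two diagonal blocks, modulo $p$th powers. This is a further invariant linear character, and it is nontrivial on $R_T$. If $n=p^2$, then $p^2\mid q-\epsilon$, so $\delta$ has order $p^2$ in $\Out(S)$ and $O_1\leq\langle\delta^p,\phi\rangle$. Since $(\delta-1)^2=0$ on $R/\Phi(R)$, the group $O_1$ acts trivially on this quotient, whose order is at least $p^3$. The claim is proved.

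Let $p=3$ and $S=E_6^\epsilon(q)$ or $D_4(q)$. As $[R:\Phi(R)]\geq27$, the group $O_1$ does not consist of field automorphisms. The proof of \cite[Lem.~5.2]{NS23} shows that this property is visible in the character degrees, so it also holds for $O_2$.

For $E_6^\epsilon(q)$, the group $R_W$ contains an element $w$ with $w^2+w+1=0$ on $R_T$. So $R/R'$ is elementary abelian, and both $O_i$ act on it as $\langle\delta\rangle$ does. For $D_4(q)$, a generator of $O_i$ acts on $U$ as $c\tau$, for some integer $c\equiv1\pmod3$. Its fixed points on $U$ are annihilated by $c^2+c+1$, hence by $3$. So they are the fixed points of $\tau$. In both cases $\inv(O_1)=\inv(O_2)$.
\end{proof}

\subsection{Theorem \ref{thm:almostsimple} in non-defining characteristic}

Let $p\geq5$ and $p^b=(q^d-1)_p$. Since $P$ is non-abelian, $p$ divides $|W|$. In particular $S\neq D_4(q)$ and $|P|\geq p^4$. By Section \ref{sec:sylow}, only the equivalence in the theorem remains to be proved, and we may assume that $P\not\cong C_p\wr C_p$.

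We count in the spirit of \cite{HSF23}. Put $A_0=A\cap\wt S$, $M=A_0\bC_A(P)$ and $s=[A:M]$. Let $u$ be the number of $\Aut(S)$-invariant unipotent characters in $\Irr_0(B_0(\wt S))$. They restrict irreducibly and injectively to $S$, and they extend to $\Aut(S)$ by \cite[Thm.~2.4]{Mal08}. Let $v$ be the number of other characters in $\Irr_0(B_0(A_0))$. As $A/A_0$ is abelian, the Alperin--Dade theorem gives
\begin{equation}\label{eq:uv}
k_0(B_0(A))\geq su+v/s\geq2\sqrt{uv}.
\end{equation}
So $k_0(B_0(A))>p^2$ as soon as $4uv>p^4$.

Let $G^*$ be dual to $\wt S$. Let $t$ lie in the center of a Sylow $p$-subgroup of $G^*$, and let $W_t$ be its stabilizer in $W$. If $p$ is good, the Lusztig series $\mathcal E(\wt S,t)$ contains $|\Irr_{p'}(W_t)|$ characters of $\Irr_0(B_0(\wt S))$. They correspond to the characters of $p'$-degree in the principal $d$-Harish-Chandra series of $\bC_{G^*}(t)$; see \cite{CE94} and \cite[Sections~6--7]{Mal07}. Their restrictions to $S$ are irreducible and distinct as long as no two of the chosen $t$, equal or not, are conjugate up to a nontrivial central factor. This is automatic if $p\nmid|\bZ(G^*)|$.

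Below, $W_t$ either has a quotient $S_m$ with $m\geq p$, or is a Weyl group with Sylow $p$-subgroups of order $p$. Either way $|\Irr_{p'}(W_t)|\geq p$.

\smallskip
\emph{Classical groups other than $\PSL_n^\epsilon(q)$ with $p\mid q-\epsilon$.}
Here $W$ is $G(e,1,w)$ or $G(e,2,w)$, with $e\mid p-1$ and $w\geq p$. The group $P$ is a Sylow $p$-subgroup of $C_{p^b}\wr S_w$. As $(w,b)\neq(p,1)$, we have $[P:P']>p^2$. If $w=\sum a_ip^i$ is the $p$-adic expansion, then
\[
u_0:=|\Irr_{p'}(G(e,1,w))|=\prod_{i\geq0}k(ep^i,a_i).
\]
The only unipotent characters moved by automorphisms are those labeled by degenerate symbols \cite[Thm.~2.5]{Mal08}. So $u=u_0$ if $W=G(e,1,w)$. If $W=G(e,2,w)$, then at most $\sqrt{u_0}$ of the $u_0$ characters split on $W$. Indeed, if $(\mu,\mu)$ and $(\nu,\nu)$ label characters of $p'$-degree, then so does $(\mu,\nu)$. Since $u_0\geq10$ in this case, we get $u\geq(u_0-\sqrt{u_0})/2\geq u_0/3$. It therefore suffices to show that $u_0v\geq p^2(p^2-1)$.

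We view $t$ as a $w$-tuple of $p^b$th roots of unity. Suppose that $w=p^j$. Then $u_0=ep^j$, and the constant tuples give $v\geq p^j(p^b-1)/e$. This is enough, since $(j,b)\neq(1,1)$. Otherwise let $p^j$ be the largest power of $p$ below $w$. Take $t$ with $p^j$ entries $\zeta_1$ and $w-p^j$ entries $\zeta_2$, where $\zeta_1^p=\zeta_2^p=1$. If $w\neq2p^j$, then $u_0\geq e^2p$ and $v\geq p(p^2-1)/e^2$. If $w=2p^j$, then $u_0\geq2e^2p$ and $v\geq p(p^2-1)/2e^2$.

\smallskip
\emph{The groups $\PSL_n^\epsilon(q)$ with $p\mid q-\epsilon$.}
If $n=p$, then $[P:P']=p^2$, $\bC_S(P)\leq P$ and $A/S$ is abelian, so Lemma \ref{lem:mckay} applies. Let $n>p$. Then $[P:P']>p^2$ and $u=|\Irr_{p'}(S_n)|$.
\begin{itemize}
\item If $n=p+1$, then $b\geq2$ and $u=p$. The elements $\diag(\zeta I_p,\zeta^{-p})$ with $\zeta^{p^2}=1$ give $v\geq p(p^2-1)$.
\item If $p+2\leq n<2p$, then $u\geq2p$. The elements $\diag(\zeta_1I_p,\zeta_2,\zeta_2^{-1},I_{n-p-2})$ with $\zeta_i^p=1$ give $v\geq p(p^2-1)/2$.
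\item If $2p\leq n<p^2$, then $u\geq p^2/2$. A single element $\diag(\zeta I_p,I_{n-p})$ of order $p$ gives $v\geq p^2$.
\end{itemize}
In each case $4uv>p^4$. If $n\geq p^2$, then $u\geq p^2$, and by \eqref{eq:uv} we only need $v>0$. Take a nontrivial element of $\PSL_n^\epsilon(q)$ that is central in a Sylow $p$-subgroup of $\mathrm{PGL}_n^\epsilon(q)$. A corresponding semisimple character of $\SL_n^\epsilon(q)$ has $p'$-degree and is trivial on the center. It lies in the principal block, which is the only unipotent block.

\smallskip
\emph{Exceptional groups.}
First let $S=E_8(q)$ and $p=5$. The centralizer of a suitable $5$-central element is $\SU_5(q^2)$ if $d=4$, and $(\SL_5^\epsilon(q)\circ\SL_5^\epsilon(q)).5$ if $d\leq2$. So $\bC_S(P)\leq P$, and Lemma \ref{lem:mckay} applies. If $d=4$, then $[P:P']=25$ and we are done. If $d\leq2$, the $40$ characters in $\Irr_{5'}(W(E_8))$ label unipotent characters of $5'$-degree. They lie in the only block of maximal defect. Hence $[P:P']\geq k_0(B_0(A))\geq40$.

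In the other cases $d\leq2$, and $(W,p)$ is one of
\[
(W(E_6),5),\quad(W(E_7),5),\quad(W(E_7),7),\quad(W(E_8),7).
\]
Then $P\cong(C_{p^b}\wr C_p)\times C_{p^b}^{\,r-p}$, so $[P:P']>p^2$ and $|\bZ(P)|\geq p^2$. The Sylow $p$-normalizer in $W$ is $(C_p\rtimes C_{p-1})\times Y$, where $Y$ is $C_2$, $C_2\times S_3$, $C_2$ or $C_2\times C_2$, respectively. The first factor acts trivially on $\bZ(P)$. Hence $u=p\,k(Y)\geq p|Y|/2$ and $v\geq p(p^2-1)/|Y|$, so $4uv>p^4$. This completes the proof of Theorem \ref{thm:almostsimple}.\qed

\section{Proof of Theorem A}

By Lemma \ref{lem:L} we may assume that $G=\bar G$. We have seen that (a) implies $[P:P']=p^2$. If (b) holds, then $P$ is non-abelian by the height zero theorem. Also $G$ is almost simple, because $\bO_{p'}(G)=1$. So $[P:P']=p^2$ by Theorem \ref{thm:almostsimple}.

Conversely, suppose that $[P:P']=p^2$ and that (a) fails. Then $P$ is non-abelian, and $G$ is almost simple by Theorem \ref{thm:NS}(i). Let $S$ be its socle and $R=P\cap S$. If $P=R$, then (b) holds by Theorem \ref{thm:almostsimple} and the height zero theorem.

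Assume that $P>R$. By \eqref{eq:alpha} and Tate's theorem, $O=PS/S$ has order $p$ and $\ext(O)=p$. We find $x\in P\setminus R$ with $|\bC_P(x)|=p^2$. Such an element is narrow by Lemma \ref{lem:fusion}, which is a contradiction.

If $R$ is abelian, any $x\in P\setminus R$ works, since $|\bC_R(x)|=[R:P']=p$. Otherwise $S=\PSL_p^\epsilon(q)$ by Proposition \ref{prop:list}. Then $R_W=\langle\sigma\rangle$ has order $p$, and $R_T=P'=\Phi(P)$. Choose $y\in P\setminus R$ acting on $R_T$ as a power map, with exponent $c\equiv1\pmod p$, and put $x=\sigma y$. The group $R_T$ is a cyclic module over $\mathbb Z_p[\zeta]$, with $\sigma$ acting as a primitive $p$th root of unity $\zeta$. As $c\zeta-1$ generates the maximal ideal, $|\bC_{R_T}(x)|=p$. Since $x$ is not central, $\bC_P(x)\Phi(P)<P$. Hence $|\bC_P(x)|=p^2$.\qed

\section{Proof of Theorem B}

Let $G_1,G_2$ be a counterexample of least order. We may assume that $\alpha(G_1)<\alpha(G_2)$. Let $N_i$ be corresponding minimal normal subgroups of $G_i$. They are isomorphic by Theorem \ref{thm:NS}(iii). Put
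\[
a_i=[P_i\cap N_i:P_i'\cap N_i].
\]
By minimality, $\alpha(G_1/N_1)=\alpha(G_2/N_2)=p^j$ for some $j$. So $a_1<a_2$ by \eqref{eq:alpha}. By Lemma \ref{lem:L}, $a_i=1$ exactly when $N_i\leq L(G_i)$, and this is a property of the table. Hence
\[
p\leq a_1<a_2\qquad\text{and}\qquad p^ja_1\leq p^3.
\]
We omit the index $i$ from statements that apply to both groups.

\subsection{The abelian case}

Suppose that $N$ is an elementary abelian $p$-group. We use Lemma \ref{lem:stab} with $V=N$, so that $a_i=|\Lambda_i|=\sum_X|X^{P_i}|$.

\medskip
(1) \emph{Reductions.}
The subgroup $D=\bC_G(N)$ is the kernel of $\pi_X$ for any nontrivial $X$. So $D_1$ and $D_2$ correspond. Each $\lambda\in\Lambda$ has an extension to $G_\lambda\geq D$ of $p$-power order. Hence $\bO^p(D)\cap N=1$, and factoring out $\bO^p(D)$ does not change $\Lambda$. By minimality, $D$ is a $p$-group. Thus $\bC_G(P)\leq P$, and $E=\bN_G(P)/P$ acts faithfully on $P/P'$.

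Put $H=G/D$ and $Q=P/D$. If $Q_1$ is cyclic, then $|X^{P_1}|$ is the least value of $\pi_X$ on $p$-elements. This value is at least $|X^{P_2}|$, so $a_1\geq a_2$. Therefore neither $Q_i$ is cyclic. It follows that $j=2$, $a_1=p$ and $Q/Q'\cong C_p\times C_p$. Moreover
\[
C=\bC_E(Q/Q')\cong\bO_{p'}(\bC_H(Q))
\]
acts faithfully on $\Lambda$, and $E/C=I(H)$ is a $p'$-subgroup of $\GL_2(p)$.

Let $m\mid p-1$ be the order of the group induced by $E_1$ on $\Lambda_1$. There are $(p-1)/m$ nontrivial orbits $X$, and they are Galois conjugate. Write $|\Lambda_2|=p^a$, with $a\geq2$, and put $\theta=(p^a-1)/(p-1)$. By Lemma \ref{lem:stab}(i), $E_2$ is transitive on the $\theta$ lines of $\Lambda_2$, and its nontrivial orbits on $\Lambda_2$ have size $m\theta$.

The group $C_1$ is cyclic of some order $c\mid m$, and it is central in $E_1$.

\medskip
(2) \emph{The group $C_2$ has order $c$ and acts on $\Lambda_2$ by scalars.}
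The $p$-regular classes of $H$ of $p'$-size correspond to the $E$-orbits on $C$. The Brauer homomorphism for $Q$ therefore yields an algebra isomorphism
\[
\FF_p[C_1]\longrightarrow\FF_p[C_2]^{E_2}
\]
that sends group elements to orbit sums and preserves the augmentation. So $E_2$ has $c$ orbits on $C_2$, each of size congruent to $1$ modulo $p$. For $y\in C$ we have $\sum_X\pi_X(y)\equiv|\bC_\Lambda(y)|\pmod p$. Hence $C_2$, like $C_1$, acts fixed-point-freely.

Let $Z=C_2\cap\bZ(E_2)$. It corresponds to a subgroup of $C_1$, so its order divides $p-1$. It therefore acts by scalars on the irreducible module $\Lambda_2$. Suppose that $Z<C_2$. Then $c>1$ and $p$ is odd.

Multiplication by a nontrivial element of $Z$ fixes no orbit sum. An involution of $C_2$ is unique, so it lies in $Z$. Hence $C_2$ has no subgroup $Q_8$, and all its Sylow subgroups are cyclic. Its Fitting subgroup $T$ is then cyclic and self-centralizing in $C_2$, so $T>Z$. By transitivity on lines, $\Lambda_2$ is a homogeneous $T$-module. So $E_2$ acts on $T$ through the Galois group of a field whose degree over $\FF_p$ divides $a$. Some orbit on $T$ has size greater than $1$, so $a\geq p+1$. Also $|C_2|\leq a|T|\leq a^2c$. From $m\theta\leq|E_2|$ we obtain
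\[
\frac{p^a-1}{p-1}\leq a^2(p^2-1)(p-1),
\]
which is false for $p\geq5$ and $a\geq p+1$.

If $p=3$, then $c=m=2$ and $C_2$ has prime order $\ell\geq5$. The group $E_2/C_2\leq SD_{16}$ maps onto $C_{\ell-1}$. Thus $\ell=5$ and $4\mid a$. Then $80$ divides $|E_2|$, so $E_2/C_2=SD_{16}$. But $SD_{16}$ has no quotient $C_4$. This proves (2).

\medskip
Choose nontrivial $\lambda_i\in\Lambda_i$ in corresponding orbits. Let $Y=H/L(H)$, and let $K$ be the image of $G_\lambda$ in $Y$. From now on $Q$ denotes the image of $P$ in $Y$; this does not change $Q/Q'$. We have $I(Y)=E/C$ and $I(K)=E_\lambda C/C\cong E_\lambda$. With $m'=m/c$, step (2) gives
\begin{equation}\label{eq:index}
[I(Y_1):I(K_1)]=m',\qquad[I(Y_2):I(K_2)]=m'\theta.
\end{equation}

\medskip
(3) \emph{$Y$ has no narrow element.}
Otherwise choose corresponding classes of nontrivial narrow elements, with representative $x\in Q$. Apply Lemma \ref{lem:fusion} in $Y$ and in $K$. It shows that $I(Y)$ is transitive on the $Q$-classes in $x^Y\cap Q$, and that the $I(K)$-orbits on them correspond to the $K$-classes in $x^Y\cap K$. The stabilizer of $x^Q$ in $I(Y)$ fixes the nonzero vector $xQ'$, so it has order at most $p-1$. By \eqref{eq:index}, the number of $K$-classes is at most $m'$ for $i=1$, and at least $m'\theta/(p-1)>m'$ for $i=2$. This contradicts Lemma \ref{lem:stab}(ii).

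So $Q$ is non-abelian, and by Theorem \ref{thm:NS} the groups $Y_i$ are almost simple with the same socle $S$. If $I(Y_2)$ is irreducible on $Q_2/Q_2'$, then $Q\leq S$ by Tate's theorem.

\medskip
(4) \emph{$(S,p)$ is neither $(Th,5)$ nor $(J_3,3)$.}
In these cases $Y_1\cong Y_2$. The maximal subgroups of $Th$ of order divisible by $5^3$ are $5^{1+2}{:}4S_4$ and $5^2{:}\GL_2(5)$ \cite{Lin89}. The second does not contain $K_1$, because $|I(K_1)|\geq96/4$. In $J_3$, the only maximal subgroup containing $Q$ is its normalizer \cite{Atlas}.

So $K_1$ contains $S$ or has a normal Sylow $p$-subgroup. By Lemma \ref{lem:stab}(ii), $K_2$ has the same order and the same number of $p$-elements, and it satisfies the same alternative. Hence $[\bN_Y(Q):\bN_K(Q)]$ does not depend on $i$. But this index is at most $m$ for $i=1$ and at least $\theta>m$ for $i=2$.

\medskip
(5) \emph{$p=3$.}
Suppose not. A reducible $p'$-subgroup of $\GL_2(p)$ has order dividing $(p-1)^2$, which is not divisible by $\theta$. So $I(Y_2)$ is irreducible by \eqref{eq:index}. If $p=2$, then $Q_2\cong Q_8$, contrary to the Brauer--Suzuki theorem. If $p\geq5$, then $Q$ has maximal class by Theorem \ref{thm:almostsimple}. It has no characteristic maximal subgroup, so $|Q|=p^3$. Now Theorem \ref{thm:almostsimple} contradicts (3) and (4).

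\medskip
(6) \emph{$I(Y_2)$ is transitive on the nontrivial elements of $Q_2/Q_2'$.}
Now $E_2$ is a $2$-group, so $a=2$ and $\theta=4$. It induces $C_8$, $Q_8$ or $SD_{16}$ on $\Lambda_2$, and $m=2$. If $c=1$, the claim follows at once.

Let $c=2$, so that $E_1=C_1\times(E_1)_\lambda$. By Lemma \ref{lem:stab}(ii) and the McKay equality for $H$ and $H_\lambda$, both groups satisfy
\[
k(Q/Q'\rtimes E)=2\,k(Q/Q'\rtimes E_\lambda).
\]
If the claim fails, then $I(Y_2)$ is $C_4$, $C_2\times C_2$ or $D_8$. In the first case $E_2=C_8$, and the two class numbers are $12$ and $9$. In the second case $E_2=Q_8$, and the left side is $15$. In the third case the left side is $k(E_2)+8\geq15$. Either $E_2=SD_{16}$ and it equals $15$, or $(E_2)_\lambda$ is normal of order $2$, inverts $Q_2/Q_2'$, and the right side is $12$. Each case is contradictory.

\medskip
(7) \emph{Conclusion.}
By Proposition \ref{prop:three} and (4), we have $Q\cong3^{1+2}_+$. By (3), every element of $Q$ is $Y$-conjugate into $\bZ(Q)$. So all four maximal subgroups of $Q$ are essential. For each of them, the central involution of $\SL_2(3)$ extends to $Q$ and gives a reflection in $I(Y)$. Hence $I(Y_1)$ is $D_8$ or $SD_{16}$, the group $I(Y_2)$ is $SD_{16}$, and $Y$ has one class of elements of order $3$.

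For $Q\leq J\leq Y$, let $n(J)$ be the number of classes of elements of order $3$ in $J$. Brauer's formula reads
\[
\Delta(J):=k(B_0(J))-l(B_0(J))=\sum_xl(B_0(\bC_J(x))),
\]
where $x$ runs over these classes. If $x$ is not $3$-central in $J$, then $\bC_J(x)/\langle x\rangle$ has Sylow $3$-subgroups of order $3$, and the term is $1$ or $2$. If $x$ is $3$-central, this quotient has Sylow subgroup $C_3\times C_3$. Brou\'e's conjecture holds for its principal block \cite{KK02}, so the term is $k(I(J)\cap\SL_2(3))$.

Thus $\Delta(Y)$ is $4$ for $D_8$ and $5$ for $SD_{16}$, and so $I(Y_1)=SD_{16}$. By \eqref{eq:index}, $|I(K_1)|=16/m'\geq8$ and $|I(K_2)|=4/m'$. Each $3$-central class of $K_1$ contributes at least $4$ to $\Delta(K_1)$. There is at most one other class, unless $I(K_1)=D_8$, in which case every other class contributes $2$. Hence $\Delta(K_1)>2n(K_1)$.

By Lemma \ref{lem:stab}(ii), also $\Delta(K_2)>2n(K_2)$. This forces $I(K_2)=C_4\leq\SL_2(3)$ and $m'=1$. The McKay equality now shows that $|\Irr_{3'}(H_\lambda)|$ is $9$ for $i=1$ and $6$ for $i=2$. This contradicts Lemma \ref{lem:stab}(ii), and finishes the abelian case.

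\subsection{The non-abelian case}

Suppose that $N=S^n$, with $S$ non-abelian simple, and write $P\cap N=R^n$. If $j=0$, then $P_1\cong P_2$. So $j\geq1$ and $a_1\leq p^2$.

For each $P$-orbit $\omega$ on the simple factors, let $O_\omega\leq\Out(S)$ be the group induced on one factor in $\omega$ by its stabilizer in $P$. Then
\begin{equation}\label{eq:orbits}
\prod_\omega\ext(O_\omega)\leq[P\cap N:P'\cap N]\leq\prod_\omega\inv(O_\omega).
\end{equation}
The right side counts the $P$-invariant linear characters of $R^n$. For the left side, inflate a linear character of $\hat R$ to the stabilizer of the factor, and compose it with the transfer from $P$.

If $a_1=p$, then $P_1$ is transitive on the factors. So $n$ is a power of $p$, and $P_2$ is transitive too. Whenever all $O_\omega$ for $G_i$ are conjugate, we denote them by $O_i$.

Let $\kappa$ be the number of $G$-orbits on $\Irr(N)$ that lie under $\Irr_{p'}(G)$. It is determined by the table. As $N$ is perfect, $\kappa$ is the number of $\bN_G(P)$-orbits on the $P$-invariant characters in $\Irr_{p'}(N)$, by \cite[Cor.~8.16]{Isa76}.

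\medskip
(1) \emph{Suppose that $p$ is odd and $a_1=p$.}
Then $\ext(O_1)=p$. We show that $\inv(O_2)=p$ in each case of Proposition \ref{prop:list}. By \eqref{eq:orbits} this contradicts $a_1<a_2$.

(i) The group $\bZ(P)\cap N$ is cyclic of order $\inv(O)$. So the classes of $p$-elements in $N$ of $p'$-size fall into $1+\log_p\inv(O)$ Galois orbits. Hence the table determines $\inv(O)$.

(ii) Here $h$ is a power of $p$. Put $q_0=p^{h/|O|}$. The number of $O$-invariant characters in $\Irr_{p'}(S)$ is $(q_0+3)/2$ for $\PSL_2(p^h)$, and $q_0$ for ${}^2G_2(3^h)$. As $|\Out(S)|_{p'}\leq2$, we get $q_0/4\leq\kappa\leq q_0$. For $G_1$ this gives $\kappa\leq p$. Since $p^p/4>p$, it follows that $|O_2|=h$.

(iii) The set $\Irr_{p'}(S)$ consists of $p$ unipotent characters and of the $p$ semisimple characters labeled by $\diag(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta$ has order $p$. The former are $\Aut(S)$-invariant. The latter are permuted cyclically by $\delta$ and fixed by $\phi$; see \cite{Mal07} and \cite[Thm.~4.1]{CS17}. So $\kappa=p$ exactly when $O$ does not consist of field automorphisms.

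\medskip
(2) \emph{Suppose that $p$ is odd and $a_1=p^2$.}
Then $|G/N|_p=p$. The subgroup $\bC_G(N)$ is the largest normal subgroup not containing $N$, so it is visible in the table. If its order is divisible by $p$, then $P\cong R^n\times C_p$ in both groups. So it is a $p'$-group. By \eqref{eq:orbits}, $P_1$ has at most two orbits on the factors. Hence $n\in\{1,2,p,p+1,2p\}$.

If $p\mid n$, then all $P$-orbits have size $p$ and all $O_\omega$ are trivial, so $a_1=a_2$. If $n=p+1$, then \eqref{eq:orbits} for $G_1$ gives $|R|=p$. By the classification, $p\nmid|\Out(S)|$. So $P_2$ also moves some factor, and $a_2=p^2$. If $n=1$, apply Proposition \ref{prop:indexp} to $G/\bC_G(N)$.

Let $n=2$. By the Frattini argument $\bN_G(P)$ interchanges the factors. So the two groups $O_\omega$ are conjugate and have order $p$, and $\ext(O_1)=p$. In cases (i) and (ii) of Proposition \ref{prop:list}, the groups $O_1$ and $O_2$ are conjugate. In case (iii), $\kappa=p(p+1)/2$ exactly when $O$ does not consist of field automorphisms. Each time we obtain $a_2=p^2$, a contradiction.

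\medskip
(3) \emph{Suppose that $p=2$.}
By \cite[Thm.~A]{NST18} we have $\alpha(G_1)=8$. The Alperin--McKay conjecture holds for principal $2$-blocks \cite{BR22}, so $k_0(B_0(G))=k(P/P'\rtimes I(G))$. For $G_1$ this number is $8$. The list of groups with eight classes \cite{VV85} now shows that $\alpha(G_2)=16$, and that $I(G_2)$ has order $3$ or $5$ and acts fixed-point-freely on $P_2/P_2'$.

Hence $j=2$, $a_1=2$ and $a_2=4$. The group $Q=P_2N_2/N_2$ is $C_2\times C_2$ or $Q_8$, and $I(G_2)$ acts on $Q/Q'$ with order $3$. As $P_2$ is transitive on the factors, the stabilizer of a factor in $\bN_{G_2}(P_2)$ covers $I(G_2)$. Thus $n\neq2$.

Suppose that $n\geq4$. Since $\ext(O_1)=2$, we have $O_1\neq1$. So $|O_1|=2$, $n=4$ and $Q=Q_8$. The group $\hat R$ attached to $O_1$ has maximal class, so $R$ is dihedral. As $I(G_2)$ induces an automorphism of order $3$ on $R$, we get $|R|=4$. Then $S=\PSL_2(q)$ with $|\Out(S)|_2=2$, and $a_1\neq a_2$ forces $O_2=1$. So $\bZ(Q)$ induces inner automorphisms on $N_2$, and $|\bC_G(N)|$ is even. In $G_1$ this gives $O_1=1$, a contradiction.

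Finally, let $n=1$. The groups $G_i/N_i\bC_{G_i}(N_i)\leq\Out(S)$ have the same character table, and they have even order because $O_1\neq1$. The second has no normal $2$-complement, so neither has the first. This forces $S=D_4(q)$ with $q$ odd, and $O_1=O_2=\wt S/S$. A Sylow $2$-subgroup of $\wt S$ maps onto a Sylow $2$-subgroup of the Weyl group, and so does $R$ under the same map. Hence $\ext(O_1)\geq4$. This last contradiction proves Theorem B.\qed

\end{document}
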